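# On cardinal characteristics of sets of uniqueness and other trigonometric thin sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal proved that, consistently, fewer closed sets of uniqueness than H-sets are needed to cover the circle. We construct ccc posets that separate the covering numbers, and also the uniformities, of any two of the four σ-ideals generated by the H-sets, the closed sets of uniqueness, the closed sets of extended uniqueness and the closed null sets. In particular, the circle may be the union of ℵ₁ sets of absolute convergence while it is not the union of fewer than 𝔠 closed sets of uniqueness, with 𝔠 arbitrarily large. We also prove in ZFC that the pseudo-Dirichlet sets and the N₀-sets have the same uniformity and the same covering number.

## 1. Introduction

The uniqueness problem for trigonometric series gives rise to four σ-ideals on the circle $\mathbb T$,
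$$\mathcal H\subseteq\mathcal U\subseteq\mathcal U_0\subseteq\mathcal E .$$
They are generated, respectively, by Rajchman's H-sets, the closed sets of uniqueness, the closed sets of extended uniqueness and the closed Lebesgue null sets (see Definition 2.1). The first two inclusions are strict by theorems of Piatetski-Shapiro, and the third by a theorem of Menshov (see [KL]). Zapletal [Z] showed that the first inclusion can be detected by a cardinal characteristic: it is consistent that $\aleph_1=\operatorname{cov}(\mathcal U)<\operatorname{cov}(\mathcal H)$.

This leaves open whether the other two inclusions can be detected in the same way, and whether any of the uniformities can differ. We know of no earlier result on these questions. Our main theorem answers all of them.

**Theorem A** (Theorem 5.1). *Let $\nu$ be an uncountable regular cardinal and let $\lambda=\lambda^{\aleph_0}\ge\nu$. If $(\mathcal I,\mathcal J)$ is any of the pairs $(\mathcal H,\mathcal U)$, $(\mathcal U,\mathcal U_0)$, $(\mathcal U_0,\mathcal E)$, then some ccc poset forces*
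$$\operatorname{non}(\mathcal I)=\aleph_1,\qquad \operatorname{non}(\mathcal J)=\operatorname{cov}(\mathcal J)=\nu,\qquad \operatorname{cov}(\mathcal I)=\mathfrak c=\lambda .$$

For the first pair and $\nu=\aleph_1$ this recovers Zapletal's inequality. Most of the work goes into the second pair, which separates uniqueness from extended uniqueness.

A related line of research concerns the pseudo-Dirichlet sets, N₀-sets, A-sets and N-sets, whose families we denote by $\mathsf{pD},\mathsf N_0,\mathsf A,\mathsf N$. The N-sets are the sets of absolute convergence. The cardinal characteristics of these families were studied by Bukovský, Kholshchevnikova and Repický [BKR], who give bounds in terms of the classical ones. Eliaš [E] proved that there is an N-set that cannot be covered by fewer than $\operatorname{cov}(\mathcal M)$ A-sets, and an N₀-set that cannot be covered by fewer than $\operatorname{cov}(\mathcal M)$ pseudo-Dirichlet sets. We separate the characteristics of $\mathsf A$ from those of $\mathsf N$.

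**Theorem B** (Theorem 5.1). *In the model for the pair $(\mathcal U,\mathcal U_0)$ we also have $\operatorname{non}(\mathsf A)=\aleph_1$, $\operatorname{non}(\mathsf N)=\operatorname{cov}(\mathsf N)=\nu$ and $\operatorname{cov}(\mathsf A)=\lambda$.*

On the other hand, a strict inclusion between families of thin sets need not show in their characteristics, and the second bound of Eliaš is optimal.

**Theorem C** (Theorem 3.2). *Every N₀-set is the union of $\operatorname{cov}(\mathcal M)$ pseudo-Dirichlet sets. Moreover, $\operatorname{non}(\mathsf{pD})=\operatorname{non}(\mathsf N_0)$ and $\operatorname{cov}(\mathsf{pD})=\operatorname{cov}(\mathsf N_0)$.*

The first two cases of Theorem A use one σ-centered poset with two choices of a parameter. It adds a sequence of frequencies $r(k)$ such that, for each ground model point $x$, the point $r(k)x$ is close to $0$ except for a set of indices $k$ of finite weight. The choice of weights determines how thin the ground model circle becomes. If only about $\log R$ out of $R$ frequencies can be exceptional, polynomial extrapolation produces sets of uniqueness. If many more than $\sqrt R$ can be exceptional, Chebyshev polynomials produce signed measures that rule out uniqueness.

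Signed measures of this kind are in the spirit of the Körner–Kaufman construction of a Helson set of multiplicity (see [KL]). The polynomials we use are those with which Nisan and Szegedy [NS] approximate the Boolean function AND. For $\mathcal H$ and $\mathcal U_0$ we apply the preservation theory of Judah and Shelah [JS2] and Brendle [Br], as presented by Cardona and Mejía [CM]. For $\mathcal U$ we give a separate preservation argument, based on translations.

Section 2 introduces the thin sets and the posets. Section 3 contains Theorem C and the harmonic analysis that we need. The preservation results are in Section 4, and Theorems A and B are proved in Section 5. Section 6 lists some open questions.

## 2. Notation and preliminaries

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\|x\|$ be the distance from $x$ to $0$, and put $e_n(x)=e^{2\pi inx}$. The Wiener algebra $A(\mathbb T)$ has norm $\|f\|_A=\sum_n|\hat f(n)|$. A sequence in $A(\mathbb T)$ *converges weakly\** if it is bounded and converges coefficientwise.

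For a family $\mathcal F$ of subsets of $\mathbb T$, $\operatorname{non}(\mathcal F)$ is the least size of a subset of $\mathbb T$ that is not in $\mathcal F$, and $\operatorname{cov}(\mathcal F)$ is the least size of a subfamily that covers $\mathbb T$. The meager ideal is $\mathcal M$.

### 2.1. Thin sets

**Definition 2.1.** Let $K\subseteq\mathbb T$ be closed.

1. $K$ is an *H-set* if it is contained in $H(Y,I)=\{x:\forall n\in Y\ (nx\notin I)\}$ for some infinite $Y\subseteq\omega$ and some non-empty open arc $I$.
2. $K$ is a *set of uniqueness* if the only trigonometric series that converges to $0$ off $K$ is the zero series.
3. $K$ is a *set of extended uniqueness* if it carries no probability measure $\mu$ with $\hat\mu(n)\to0$.
4. $K$ is a *$U_1'$-set* if some sequence of functions in $A(\mathbb T)$ that vanish on $K$ converges weakly\* to $1$.

We use the following results, all of which can be found in [KL].

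**Theorem 2.2.**

(a) (Piatetski-Shapiro) *A closed set $K$ is a set of uniqueness if there are $f_j\in A(\mathbb T)$, each vanishing on a neighbourhood of $K$, that converge weakly\* to $1$.*

(b) (Piatetski-Shapiro) *Every closed set of uniqueness is a countable union of $U_1'$-sets.*

(c) (Kechris and Louveau) *Every closed set of extended uniqueness is a countable union of closed sets $K$ with the following property: for some $\delta>0$, every probability measure $\mu$ on $K$ satisfies $\limsup_{|n|\to\infty}|\hat\mu(n)|>\delta$.*

(d) (Wiener) *If $f\in A(\mathbb T)$ and $f(0)=0$, then there are $h\in A(\mathbb T)$ of arbitrarily small norm that agree with $f$ on a neighbourhood of $0$.*

**Definition 2.3.** A set $X\subseteq\mathbb T$ is *pseudo-Dirichlet*, an *N₀-set*, or an *A-set* if there is an increasing sequence $\langle n_k\rangle$ of positive integers such that every $x\in X$ satisfies, respectively,
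$$\forall^\infty k\ (\|n_kx\|\le2^{-k}),\qquad \sum_k\|n_kx\|<\infty,\qquad \|n_kx\|\to0 .$$
It is an *N-set* if there are reals $\rho_n\ge0$ $(n\ge1)$ such that $\sum\rho_n=\infty$ and $\sum\rho_n\|nx\|<\infty$ for all $x\in X$.

Clearly $\mathsf{pD}\subseteq\mathsf N_0\subseteq\mathsf A\subseteq\mathcal H$ and $\mathcal E\subseteq\mathcal M$. Also $\mathsf N\subseteq\mathcal U_0$. Indeed, if $\mu$ is a probability measure with $\hat\mu(n)\to0$, then $\int\|nx\|\,d\mu\to1/4$. So $\mu$ is not carried by any of the closed sets $\{x:\sum\rho_n\|nx\|\le c\}$.

### 2.2. Forcing

Let $\mathcal B$ be the filter on $\omega$ generated by the cofinite sets and the sets $\{n:\|nx\|<\delta\}$, for $x\in\mathbb T$ and $\delta>0$. It is proper by Dirichlet's theorem, and it is $F_\sigma$ by the compactness of $\mathbb T$. A *guide* is a function $H:\omega^{<\omega}\to\mathcal B$.

Fix positive rationals $w_k\to0$. The *weight* of $S\subseteq\omega$ is $\sum_{k\in S}w_k$. For a guide $H$ and $s\subseteq t\in\omega^{\le\omega}$ with $s$ finite, let
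$$c_H(s,t)=\sum\{w_k:|s|\le k<|t|,\ t(k)\notin H(t{\restriction}k)\}.$$

**Definition 2.4.** The conditions of $\mathbb Q^w$ are the triples $(s,H,\varepsilon)$, where $s\in\omega^{<\omega}$ is the *stem*, $H$ is a guide and $\varepsilon$ is a positive rational. Put $(t,H',\varepsilon')\le(s,H,\varepsilon)$ if

- $s\subseteq t$,
- $H'(u)\subseteq H(u)$ for all $u$, and
- $c_H(s,t)+\varepsilon'\le\varepsilon$.

The order is transitive because $H'\subseteq H$ implies $c_H\le c_{H'}$. Each condition $(t,H,\eta)$ has two kinds of one-step extensions:
$$(t^\frown i,H,\eta)\ \text{ for } i\in H(t),\qquad\quad (t^\frown i,H,\eta-w_{|t|})\ \text{ for any } i,\text{ if }\eta>w_{|t|}. \tag{2.1}$$

Finitely many conditions with the same stem have a common extension. More generally, if $s\subseteq t$, then $(s,H,\varepsilon)$ and $(t,H',\varepsilon')$ are compatible iff $c_H(s,t)<\varepsilon$. Hence $\mathbb Q^w$ is a σ-centered Suslin poset.

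**Lemma 2.5.** *Let $G$ be $\mathbb Q^w$-generic over $V$ and let $r\in\omega^\omega$ be the union of its stems.*

(a) *$(s,H,\varepsilon)\in G$ iff $s\subseteq r$ and $c_H(s,r)<\varepsilon$.*

(b) *For each guide $H\in V$, the set $\{k:r(k)\notin H(r{\restriction}k)\}$ has finite weight.*

(c) *If $x\in\mathbb T$ and a sequence of reals $\delta_k>0$ are in $V$, then $\{k:r(k)\le k\text{ or }\|r(k)x\|>\delta_k\}$ has finite weight.*

*Proof.* (a) If $(s,H,\varepsilon)\in G$, then by density it has an extension $(t,H',\varepsilon')\in G$ with $c_H(s,t)+\varepsilon'<\varepsilon$, and we have $c_H(t,r)\le\varepsilon'$. Conversely, a condition that satisfies the right-hand side is compatible with every member of $G$, so it belongs to $G$.

Item (b) follows from (a) by density. For (c), apply (b) to the guide $H(t)=\{n>|t|:\|nx\|<\delta_{|t|}\}$. ∎

We use two choices of weights.

- $\mathbb Q^{\mathrm{har}}$ has the weights $w_k=1/(k+1)$.
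- $\mathbb Q^{\log}$ has the weights $w_k=1/(j+1)$ for $k\in I_j$, where $\langle I_j\rangle$ is the interval partition of $\omega$ with $|I_j|=4^j+j$.

We also use the tree version $\mathbb D$ of Hechler forcing. Its conditions are pairs $(s,h)$ with $s\in\omega^{<\omega}$ and $h:\omega^{<\omega}\to\omega$. We put $(t,h')\le(s,h)$ if $s\subseteq t$, $h\le h'$, and $t(k)\ge h(t{\restriction}k)$ for $|s|\le k<|t|$.

The following facts hold for FS (finite support) iterations of a Suslin ccc poset coded in the ground model.

**Theorem 2.6** (Judah and Shelah [JS1], see also [BJ]). *Let $\mathbb P_\delta$ be the FS iteration of $\mathbb Q^w$ of length $\delta$, and let $\bar r=\langle r_\xi:\xi<\delta\rangle$ be its generic sequence over $V$.*

(a) *For each name of a real there are a countable $C\subseteq\delta$ and a Borel function $\Phi$, both in $V$, such that the real is forced to equal $\Phi(\bar r{\restriction}C)$. If $\gamma$ is the order type of $C$, then $\bar r{\restriction}C$, reindexed by $\gamma$, is $\mathbb P_\gamma$-generic over $V$.*

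(b) *If $M\in V$ is a transitive model of enough of ZFC that contains $w$ and $\delta$, then $\bar r$ is $\mathbb P_\delta^M$-generic over $M$.*

## 3. ZFC results

### 3.1. Pseudo-Dirichlet sets and N₀-sets

In this subsection a *slalom* is a sequence $S$ of sets $S(j)\subseteq\omega$ with $|S(j)|\le4^j$. Say that $f\in\omega^\omega$ *avoids* $S$ if $f(j)\notin S(j)$ for all but finitely many $j$.

**Theorem 3.1** (Bartoszyński, see [BJ, §2.4] and [CM, §2]). *Any family of fewer than $\operatorname{non}(\mathcal M)$ slaloms is avoided by a single function. There is an $F\subseteq\omega^\omega$ of size $\operatorname{cov}(\mathcal M)$ such that each slalom is avoided by some member of $F$.*

**Theorem 3.2.** *Every N₀-set of size $<\operatorname{non}(\mathcal M)$ is pseudo-Dirichlet, and every N₀-set is the union of $\operatorname{cov}(\mathcal M)$ pseudo-Dirichlet sets. Hence $\operatorname{non}(\mathsf{pD})=\operatorname{non}(\mathsf N_0)$ and $\operatorname{cov}(\mathsf{pD})=\operatorname{cov}(\mathsf N_0)$.*

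*Proof.* Let $\langle n_k\rangle$ witness that $X$ is an N₀-set. For $x\in X$, the set $\{k:\|n_kx\|>2^{-j}\}$ has size at most $2^j\sum_k\|n_kx\|$. So it equals $S_x(j)$ for all large $j$, for some slalom $S_x$. If $f$ avoids $S_x$, then $x$ belongs to
$$P_f=\{y:\forall^\infty j\ (\|n_{f(j)}y\|\le2^{-j})\}.$$

Each $P_f$ is pseudo-Dirichlet. If $f$ is unbounded, pass to a subsequence on which $f$ increases. If $f$ is bounded, then some $n_k$ annihilates $P_f$, and its multiples are a witness. The first two statements now follow from Theorem 3.1.

Since N₀-sets are meager, $\operatorname{non}(\mathsf N_0)\le\operatorname{non}(\mathcal M)$ and $\operatorname{cov}(\mathcal M)\le\operatorname{cov}(\mathsf N_0)$. This gives the two equalities. ∎

### 3.2. A criterion for uniqueness

By Theorem 2.2(d), fix $\varphi_k\in A(\mathbb T)$ and $\delta_k>0$ such that $\|\varphi_k-e_1\|_A\le2^{-k}$ and $\varphi_k(x)=1$ whenever $\|x\|<2\delta_k$.

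**Lemma 3.3.** *Let $J_j$ $(j\ge j_0)$ be pairwise disjoint finite subsets of $\omega$ with $|J_j|\ge4^j$, and let $n_k>k$ be integers for $k\in\bigcup_jJ_j$. Then*
$$K=\big\{x:\forall j\ge j_0\ \big(|\{k\in J_j:\|n_kx\|>\delta_k\}|\le j\big)\big\}$$
*is a closed set of uniqueness.*

*Proof.* The set is clearly closed. By Lagrange interpolation, each polynomial $P$ of degree $\le j$ satisfies
$$P(0)=\sum_{l\le j}\lambda_{j,l}P(2^{-l}),\qquad\text{where }\ \lambda_{j,l}=\prod_{i\le j,\ i\ne l}(1-2^{i-l})^{-1}.$$
Since $\prod_{d\ge1}(1-2^{-d})^{-1}<4$, we have $|\lambda_{j,l}|\le16\cdot2^{l-j}$. Thus $\sum_l|\lambda_{j,l}|\le32$. For $u\in[0,1]$ define
$$F_{j,u}(x)=\prod_{k\in J_j}\big(1-u+u\varphi_k(n_kx)\big),\qquad f_j=1-\sum_{l\le j}\lambda_{j,l}F_{j,2^{-l}} .$$

If $y$ is close enough to a point of $K$, then $\varphi_k(n_ky)\ne1$ for at most $j$ indices $k\in J_j$. In that case $u\mapsto F_{j,u}(y)$ is a polynomial of degree $\le j$ with value $1$ at $0$, so $f_j(y)=0$. Hence $f_j$ vanishes on a neighbourhood of $K$.

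Define $F^0_{j,u}$ like $F_{j,u}$, with $e_1$ in place of each $\varphi_k$. Then $\|F^0_{j,u}\|_A=1$. As $\min J_j\to\infty$,
$$\|F_{j,u}-F^0_{j,u}\|_A\le\prod_{k\in J_j}(1+2^{-k})-1\longrightarrow0 .$$
For $u\ge2^{-j}$, the constant term of $F^0_{j,u}$ is $(1-u)^{|J_j|}\le\exp(-2^j)$, and all its other frequencies exceed $\min J_j$. So $f_j\to1$ weakly\*, and Theorem 2.2(a) applies. ∎

### 3.3. Block systems

Let $D\subseteq\mathbb T$ be the group of dyadic rationals.

**Definition 3.4.** A *block system* is a sequence $\Pi=\langle a_j,L_j,\psi_j:j<\omega\rangle$ such that

1. $a_0<a_1<\cdots$ are positive integers, called the *cuts* of $\Pi$;
2. $L_j\subseteq D$ is finite and contains $0$;
3. $\psi_j$ is a signed measure on $L_j$ with $\hat\psi_j(0)=1$ and $0\le\hat\psi_j(n)\le1$ for all $n$;
4. $\epsilon_j:=\max\{\hat\psi_j(n):a_j\le|n|<a_{j+1}\}$ tends to $0$.

Let $\Sigma_a(\Pi)$ be the set of finite sums $\sum_j l_j$ with $l_j\in L_j$, where $j$ ranges over distinct indices with $a_j\ge a$. Say that $\Pi$ is *eventually in* a set $Z$ if $\Sigma_a(\Pi)\subseteq Z$ for some $a$.

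A block system $\Pi'$ *refines* $\Pi$ if its cuts are cuts of $\Pi$ and each $L'_j$ is contained in the sumset of the $L_i$ with $a'_j\le a_i<a'_{j+1}$. Write $\Pi'\le\Pi$ if some tail of $\Pi'$ refines $\Pi$. This relation is transitive. If $\Pi'\le\Pi$ and $\Pi$ is eventually in $Z$, then so is $\Pi'$.

**Lemma 3.5.** *If $K$ is closed, $x\in\mathbb T$, and some block system $\Pi$ is eventually in $K-x$, then $K$ is not a $U_1'$-set.*

*Proof.* Suppose that $f_i\to1$ weakly\*, that $\|f_i\|_A\le C$, and that each $f_i$ vanishes on $K$. Choose $m$ such that $x+\Sigma_{a_m}(\Pi)\subseteq K$ and $\epsilon_j\le1/(2C)$ for all $j\ge m$.

For $m'>m$, let $\mu$ be the translate by $x$ of $\psi_m*\cdots*\psi_{m'-1}$. It is supported in $K$. Also $\hat\mu(0)=1$, $|\hat\mu|\le1$, and $|\hat\mu(n)|\le1/(2C)$ for $a_m\le|n|<a_{m'}$. From $\int f_i\,d\mu=0$ we get
$$|\hat f_i(0)|\le\sum_{0<|n|<a_m}|\hat f_i(n)|+\frac12+\sum_{|n|\ge a_{m'}}|\hat f_i(n)| .$$
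Letting $m'\to\infty$ and then $i\to\infty$ gives $1\le1/2$, a contradiction. ∎

**Lemma 3.6.**

(a) *Some block system is eventually in every neighbourhood of $0$.*

(b) *Every sequence $\Pi^0\ge\Pi^1\ge\cdots$ of block systems has a lower bound.*

*Proof.* (a) Put $a_j=2^j$ and $L_j=\{i2^{-j-2}:|i|\le j\}$. Let $\psi_j$ be the probability measure on $L_j$ with $\hat\psi_j(n)=\cos^{2j}(\pi n2^{-j-2})$. Then $\epsilon_j\le2^{-j}$. The conclusion holds because $\sum_j j2^{-j-2}<\infty$.

(b) Passing to tails, assume that each $\Pi^{n+1}$ refines $\Pi^n$. Choose increasing integers $b_n$ such that $b_n$ is a cut of $\Pi^n$ and $\epsilon_j\le2^{-n}$ for all blocks of $\Pi^n$ that start at or beyond $b_n$. For each $n$, take the blocks of $\Pi^n$ between $b_n$ and $b_{n+1}$. Together they form a lower bound. ∎

The next lemma says that a block system can be thinned out so that its sums use very few of the original blocks.

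**Lemma 3.7.** *Let $\Pi$ be a block system and let $b_0<b_1<\cdots$ be cuts of $\Pi$. Let $R_k$ be the sumset of the $L_i$ with $b_k\le a_i<b_{k+1}$. Put $a'_j=b_{8^j}$ and*
$$L'_j=\Big\{\sum_{k\in S}l_k:\ S\subseteq[8^j,8^{j+1}),\ |S|\le4^{j+1},\ l_k\in R_k\Big\}.$$
*Then there are measures $\psi'_j$ such that $\Pi'=\langle a'_j,L'_j,\psi'_j\rangle$ is a block system refining $\Pi$.*

*Proof.* Fix $j$ and put $J=[8^j,8^{j+1})$, $R=|J|=7\cdot8^j$ and $d=2\cdot4^j$. Let $T_d$ be the Chebyshev polynomial of degree $d$. Recall that $|T_d|\le1$ on $[-1,1]$ and that $T_d(1+y)\ge1+d^2y$ for $y\ge0$. In particular $T_d(1+2/R)\ge2^j$. So the polynomial
$$q(u)=\left(\frac{T_d(1+2(1-u)/R)}{T_d(1+2/R)}\right)^2$$
has degree $4^{j+1}$, satisfies $q(0)=1$, and satisfies $0\le q(u)\le4^{-j}$ for $u=1,\dots,R$.

Let $P$ be the multilinear polynomial that agrees with $q\big(\sum_{k\in J}(1-z_k)\big)$ on $\{0,1\}^J$. Its degree is at most $4^{j+1}$. For $z\in[0,1]^J$, the value $P(z)$ is the expectation of $P$ at independent Bernoulli variables with means $z_k$. Therefore
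$$0\le P(z)\le1\qquad\text{and}\qquad P(z)\le4^{-j}+\prod_{k\in J}z_k .$$

Let $\sigma_k$ be the convolution of the $\psi_i$ with $b_k\le a_i<b_{k+1}$. Put $\psi'_j=P(\sigma_k:k\in J)$, computed in the convolution algebra. By the bound on the degree of $P$, it is supported in $L'_j$. Its Fourier transform is $P(\hat\sigma_k:k\in J)$, so Definition 3.4(3) holds.

Finally, let $a'_j\le|n|<a'_{j+1}$ and let $i$ satisfy $a_i\le|n|<a_{i+1}$. Then $\hat\sigma_k(n)\le\epsilon_i$ for some $k\in J$, so $\hat\psi'_j(n)\le4^{-j}+\epsilon_i$. This gives Definition 3.4(4). ∎

## 4. Preservation properties

### 4.1. Goodness

**Definition 4.1.** Let $\mathcal I$ be one of $\mathcal H,\mathcal U,\mathcal U_0$. A poset $\mathbb P$ *captures* $\mathcal I$ if, for each $\mathbb P$-name $\dot X$ for a member of $\mathcal I$, there is a meager set $Y\in V$ such that $\Vdash\dot X\cap V\subseteq Y$.

Let $\mathcal K$ be a family of closed nowhere dense sets that is analytic in the hyperspace of $\mathbb T$. A poset is *$\mathcal K$-good* if, for each name $\dot K$ for a member of $\mathcal K$, there is a countable $\mathcal K'\subseteq\mathcal K$ in $V$ such that $\Vdash\dot K\cap V\subseteq\bigcup\mathcal K'$. This is goodness for the Polish relational system $\langle\mathbb T,\mathcal K,\in\rangle$.

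**Theorem 4.2** (Judah and Shelah [JS2], Brendle [Br], see [CM, §4]). *Any FS iteration of ccc $\mathcal K$-good posets is $\mathcal K$-good.*

### 4.2. H-sets

Let $\mathcal K_H$ be the family of the sets $H(Y,I)$, where $Y$ is infinite and $I$ has rational endpoints. It is an analytic family of closed nowhere dense sets, and it generates $\mathcal H$.

**Lemma 4.3.** *Every $\mathbb Q^w$ is $\mathcal K_H$-good. Hence its FS iterations capture $\mathcal H$.*

*Proof.* Let $\dot Y$ name an infinite subset of $\omega$. For $t\in\omega^{<\omega}$ and rational $\eta>0$, define
$$W(t,\eta)=\{n:\text{no condition of the form }(t,H,\eta)\text{ forces }n\notin\dot Y\}.$$
By (2.1):

(i) if $\eta>w_{|t|}$, then $W(t^\frown i,\eta-w_{|t|})\subseteq W(t,\eta)$ for all $i$;

(ii) if $n\notin W(t,\eta)$, then $\{i:n\notin W(t^\frown i,\eta)\}\in\mathcal B$.

**Claim.** *The conditions $(t,H,\eta)$ with $W(t,\eta)$ infinite are dense.*

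Suppose that $p=(s,H,2\varepsilon)$ has no such extension. Lengthening the stem, assume that $w_k\le\varepsilon$ for all $k\ge|s|$. We define a guide $H'\subseteq H$ by recursion on $t\supseteq s$, writing $\eta(t)=\varepsilon-c_{H'}(s,t)$.

If $\eta(t)>0$, then $(t,H,\eta(t)+w_{|t|})\le p$. So $W(t,\eta(t)+w_{|t|})$ is finite, and by (i) it contains every $W(t^\frown i,\eta(t))$. By (ii), the set
$$H'(t):=\{i\in H(t):W(t^\frown i,\eta(t))\subseteq W(t,\eta(t))\}$$
belongs to $\mathcal B$. At all other nodes put $H'(t)=H(t)$.

By induction on $t$, using (i) at the steps that leave $H'$, we have $W(t,\eta(t))\subseteq W(s,\varepsilon)$ whenever $\eta(t)>0$. Suppose that an extension of $(s,H',\varepsilon)$ with stem $t$ forces $n\in\dot Y$. Then $\eta(t)>0$, and $n\in W(t,\eta(t))$ because conditions with the same stem are compatible. So $(s,H',\varepsilon)$ forces that $\dot Y$ is contained in the finite set $W(s,\varepsilon)$. This contradiction proves the claim.

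Let $\mathcal K'$ consist of the sets $H(W(t,\eta),I)$ with $W(t,\eta)$ infinite and $I$ rational. Let $x\notin\bigcup\mathcal K'$, let $I$ be a rational arc and let $p$ be a condition. Extend $p$ to some $(t,H,\eta)$ as in the claim, and choose $n\in W(t,\eta)$ with $nx\in I$. A further extension forces $n\in\dot Y$. Hence it is forced that $x\notin H(\dot Y,I)$ for every rational arc $I$. ∎

### 4.3. Sets of extended uniqueness

Let $B$ be the unit ball of $A(\mathbb T)$. Let $\mathcal K_0$ be the family of the sets
$$C(\bar g,\delta)=\{x:\forall i\ (\operatorname{Re}g_i(x)\ge\delta)\},$$
where $\delta>0$ and $\bar g$ is a sequence in $B$ that converges weakly\* to $0$. This family is analytic. Its members are closed sets of extended uniqueness, since $\hat\mu(n)\to0$ implies $\int g_i\,d\mu\to0$.

The family $\mathcal K_0$ generates $\mathcal U_0$. To see this, let $K$ and $\delta$ be as in Theorem 2.2(c). For each $i$, some convex combination $g_i$ of functions $\zeta e_n$, with $|\zeta|=1$ and $|n|>i$, has real part $>\delta$ on $K$. Otherwise the Hahn–Banach theorem would give a probability measure $\mu$ on $K$ with $|\hat\mu(n)|\le\delta$ for all $|n|>i$. So $K\subseteq C(\bar g,\delta)$.

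The next proof uses a rank argument of the kind introduced by Baumgartner and Dordal [BD].

**Lemma 4.4.** *$\mathbb D$ is $\mathcal K_0$-good. Hence its FS iterations capture $\mathcal U_0$.*

*Proof.* Let $\dot K$ name a member of $\mathcal K_0$. By approximating a subsequence of its defining sequence, we find names $\dot g_m$ with the following properties. Each $\dot g_m$ is a trigonometric polynomial in $B$ with Gaussian rational coefficients and no frequencies in $[-m,m]$. Moreover, it is forced that $\inf_m\operatorname{Re}\dot g_m(x)>0$ for all $x\in\dot K$.

Fix $m$. A node $t$ has rank $0$ if some condition with stem $t$ decides $\dot g_m$. It has rank $\le\alpha$ if it has rank $0$ or infinitely many $t^\frown i$ have rank $<\alpha$. Every node has a rank. Indeed, if $s$ had none, some condition with stem $s$ would allow only nodes without rank as stems of its extensions, and no extension would decide $\dot g_m$.

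Define $g^m_t\in B$ by recursion on the rank. At rank $0$, let it be the decided value. Otherwise choose an infinite set $I^m_t$ of indices $i$ such that the nodes $t^\frown i$ have smaller rank and the $g^m_{t^\frown i}$ converge weakly\*, and let $g^m_t$ be the limit. No $g^m_t$ has frequencies in $[-m,m]$.

We obtain countably many sequences in $B$ that converge weakly\* to $0$:
$$\langle g^m_s:m<\omega\rangle\qquad\text{and}\qquad\big\langle\tfrac12(g^m_{t^\frown i}-g^m_t):i\in I^m_t\big\rangle .$$
Let $\mathcal K'$ consist of the sets $C(\bar g,1/j)$, where $\bar g$ is a tail of one of them.

Let $x\notin\bigcup\mathcal K'$, $(s,h)\in\mathbb D$ and $\delta>0$. Choose $m$ with $\operatorname{Re}g^m_s(x)<\delta/2$. Start from $s$. At a node $t$ of positive rank, choose $i\in I^m_t$ with $i\ge h(t)$ and
$$\operatorname{Re}(g^m_{t^\frown i}-g^m_t)(x)<\delta2^{-|t|-2},$$
and move to $t^\frown i$. After finitely many steps we reach a node $t$ of rank $0$ with $(t,h)\le(s,h)$ and $\operatorname{Re}g^m_t(x)<\delta$. So some extension of $(s,h)$ forces $\operatorname{Re}\dot g_m(x)<\delta$. As $(s,h)$ and $\delta$ were arbitrary, $\Vdash x\notin\dot K$. ∎

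### 4.4. Sets of uniqueness

In this subsection $\mathbb Q=\mathbb Q^{\mathrm{har}}$, and $\mathbb P_\xi$ is its FS iteration of length $\xi$. Fix

- a countable ordinal $\gamma$;
- the transitive collapse $M$ of a countable elementary submodel of a large $H(\chi)$, with $\gamma\in M$;
- a point $x\in\mathbb T\cap V$ that is Cohen over $M$.

Let $\bar r$ be $\mathbb P_\gamma$-generic over $V$. For $\xi\le\gamma$ put $V_\xi=V[\bar r{\restriction}\xi]$ and $M_\xi=M[x][\bar r{\restriction}\xi]$. By Theorem 2.6(b), $\bar r$ is generic over $M[x]$.

**Definition 4.5.** A set $Z\subseteq D$ is *$\xi$-visible* if there are a formula $\phi$ and a parameter $v\in M$ such that
$$Z=\{l\in D:M_\xi\models\phi(x+l,v,\bar r{\restriction}\xi)\}.$$
A block system is *$\xi$-flat* if it is eventually in every $\xi$-visible set that contains $0$.

The $\xi$-visible sets form a countable family in $V_\xi$, and this family is closed under translation by members of $D$. So if $\Pi$ is $\xi$-flat, $Z$ is $\xi$-visible and $l\in Z$, then $l+\Sigma_a(\Pi)\subseteq Z$ for all large $a$.

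**Lemma 4.6.** *Let $\xi<\gamma$ and let $\Pi\in V_\xi$ be $\xi$-flat. Then some $\Pi'\le\Pi$ in $V_{\xi+1}$ is $(\xi+1)$-flat.*

*Proof.* Write $r=r_\xi$. We first work in $V_\xi$.

**Step 1: the sets $Z_e(t,\eta)$.** Enumerate all pairs consisting of a formula and a member of $M$ as $\langle(\phi_e,v_e):e<\omega\rangle$. For $t\in\omega^{<\omega}$ and rational $\eta>0$, let $Z_e(t,\eta)$ be the set of those $l\in D$ for which, in $M_\xi$, some condition of the form $(t,H,\eta)$ forces
$$\phi_e\big(x+l,\ v_e,\ (\bar r{\restriction}\xi)^\frown\dot r\big).$$
This set is $\xi$-visible. For each $l\in Z_e(t,\eta)$ choose a witnessing guide $H_{e,t,\eta,l}\in M_\xi$. By (2.1), if $l\in Z_e(t,\eta)$ then

(i) $l\in Z_e(t^\frown i,\eta-w_{|t|})$ for all $i$, provided that $\eta>w_{|t|}$;

(ii) $l\in Z_e(t^\frown i,\eta)$ for all $i\in H_{e,t,\eta,l}(t)$.

**Step 2: a function and a guide.** Put $E_k=\{i/k!:1\le i\le k!\}$. By recursion we assign a cut $f(t)$ of $\Pi$ to each $t\in\omega^{<\omega}$. We write $\Lambda(t)$ for the finite sumset of the $L_i$ with $a_i<f(t)$. Put $f(\emptyset)=a_0$. By flatness, choose $f(t^\frown i)>f(t)$ so large that
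$$l+\Sigma_{f(t^\frown i)}(\Pi)\subseteq Z_e(t^\frown i,\eta) \tag{4.1}$$
for all $e\le|t|$, all $\eta\in E_{|t|}$ and all $l\in\Lambda(t)\cap Z_e(t^\frown i,\eta)$. There are only finitely many such requirements. Define
$$H^*(u)=\bigcap\big\{H_{e,t,\eta,l}(u):t\subseteq u,\ e\le|t|,\ \eta\in E_{|t|},\ l\in\Lambda(t)\cap Z_e(t,\eta)\big\}.$$
The intersection is finite (read it as $\omega$ if there are no terms), so $H^*$ is a guide in $V_\xi$.

**Step 3: the new block system.** Now work in $V_{\xi+1}$. By Lemma 2.5(b), the set $X=\{k:r(k)\notin H^*(r{\restriction}k)\}$ has finite weight. Put $b_k=f(r{\restriction}k)$, and let $R_k$ and $\Pi'$ be given by Lemma 3.7. We show that $\Pi'$ is $(\xi+1)$-flat.

Let $Z$ be the $(\xi+1)$-visible set defined by $(\phi_e,v_e)$, and assume that $0\in Z$. The statement $\phi_e(x,v_e,\bar r{\restriction}(\xi+1))$ is forced over $M_\xi$ by some condition $(s,H,\varepsilon)$ in the generic filter. By Lemma 2.5(a), there is a positive integer $q$ with $c_H(s,r)+1/q\le\varepsilon$. Then $0\in Z_e(r{\restriction}k,1/q)$ for all $k\ge|s|$.

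Choose $j_0$ so large that $k_0:=8^{j_0}>\max\{|s|,q,e\}$ and
$$\sum_{k\in X\setminus k_0}w_k+\sum_{j\ge j_0}4^{j+1}8^{-j}<\frac1q .$$
We prove that $\Sigma_{b_{k_0}}(\Pi')\subseteq Z$.

Each member of $\Sigma_{b_{k_0}}(\Pi')$ belongs to a set
$$\Gamma=\Big\{\sum_{k\in S}l_k:l_k\in R_k\Big\},$$
where $S\subseteq\omega\setminus k_0$ is finite and meets each interval $[8^j,8^{j+1})$ in at most $4^{j+1}$ points. Fix such an $S$. As $w_k\le8^{-j}$ on that interval, the set $T=S\cup(X\setminus k_0)$ has weight $<1/q$. For $k\ge k_0$ put
$$\eta_k=\frac1q-\sum_{i\in T\cap k}w_i ,$$
and note that $\eta_k\in E_k$.

**Claim.** *$\Gamma\subseteq Z_e(r{\restriction}k,\eta_k)$ for all $k\ge k_0$.*

For $k=k_0$, apply (4.1) with $t=r{\restriction}(k_0-1)$, $l=0$ and $\eta=1/q$. Now assume the claim for $k$. If $k\in T$, the claim for $k+1$ follows from (i).

Suppose that $k\notin T$, so that $\eta_{k+1}=\eta_k$. Let $l\in\Gamma$. As $k\notin S$, we can write $l=l^-+l^+$, where $l^-$ is the sum of the terms with index below $k$ and $l^+$ is the sum of those with index above $k$. Then $l^-\in\Lambda(r{\restriction}k)$ and $l^+\in\Sigma_{b_{k+1}}(\Pi)$.

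Since $0$ belongs to each $R_i$, we also have $l^-\in\Gamma$. So $l^-\in Z_e(r{\restriction}k,\eta_k)$ by the induction hypothesis. As $k\notin X$,
$$r(k)\in H^*(r{\restriction}k)\subseteq H_{e,r{\restriction}k,\eta_k,l^-}(r{\restriction}k).$$
Hence $l^-\in Z_e(r{\restriction}(k+1),\eta_k)$ by (ii), and then $l\in Z_e(r{\restriction}(k+1),\eta_k)$ by (4.1). This proves the claim.

Finally, let $l\in\Gamma$ and take $k\ge k_0$ above all members of $S$. Then $l\in\Lambda(r{\restriction}k)\cap Z_e(r{\restriction}k,\eta_k)$. So the guide $H'=H_{e,r{\restriction}k,\eta_k,l}$ contains $H^*$ at every node that extends $r{\restriction}k$. Therefore
$$c_{H'}(r{\restriction}k,r)\le\sum_{i\in X\setminus k}w_i<\eta_k .$$
By Lemma 2.5(a) applied over $M_\xi$, the condition $(r{\restriction}k,H',\eta_k)$ is in the generic filter. Thus $l\in Z$. ∎

**Lemma 4.7.** *There is a $\gamma$-flat block system in $V_\gamma$.*

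*Proof.* By recursion on $\xi\le\gamma$ we choose $\mathbb P_\xi$-names for $\xi$-flat block systems $\Pi_\xi$ such that $\Pi_\xi\le\Pi_\zeta$ for all $\zeta<\xi$.

Let $\Pi_0$ be as in Lemma 3.6(a). If $M[x]\models\phi(x,v,\emptyset)$, this is forced by some open arc $I\ni x$ in Cohen forcing. For $l\in D$, the point $x+l$ is Cohen over $M$, and $M[x+l]=M[x]$. So $M[x]\models\phi(x+l,v,\emptyset)$ whenever $x+l\in I$. Hence $\Pi_0$ is $0$-flat.

The successor step is Lemma 4.6. At a limit $\xi$, use Lemma 3.6(b) to find $\Pi_\xi$ below all the earlier systems. Let $Z\ni0$ be $\xi$-visible, defined by $\phi$ and $v$. Supports are finite, so $\phi(x,v,\bar r{\restriction}\xi)$ is forced over $M[x]$ by a condition of the generic filter that belongs to $\mathbb P_\zeta^{M[x]}$ for some $\zeta<\xi$.

Let $Z'$ be the set of those $l\in D$ such that, in $M_\zeta$, the FS iteration of $\mathbb Q$ along $[\zeta,\xi)$ forces $\phi(x+l,v,\bar r{\restriction}\xi)$. Then $Z'$ is $\zeta$-visible and $0\in Z'\subseteq Z$. So $\Pi_\zeta$ is eventually in $Z$, and hence so is $\Pi_\xi$. ∎

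**Theorem 4.8.** *Every FS iteration of $\mathbb Q^{\mathrm{har}}$ captures $\mathcal U$.*

*Proof.* By Theorem 2.2(b), it is enough to consider a name $\dot K$ for a $U_1'$-set. By Theorem 2.6(a), $\dot K$ is forced to be $\Phi(\bar r)$, where $\Phi\in V$ is a Borel function into the hyperspace of $\mathbb T$ and $\bar r$ is $\mathbb P_\gamma$-generic over $V$ for some countable $\gamma$.

Choose $M$ as above, containing $\gamma$ and a code for $\Phi$. Let $Y$ be the meager set of points that are not Cohen over $M$. Suppose that $x\in V\setminus Y$ belongs to $K=\Phi(\bar r)$. Then $\{l\in D:x+l\in K\}$ is $\gamma$-visible and contains $0$. By Lemma 4.7, some block system is eventually in $K-x$, and this remains true in the final extension. This contradicts Lemma 3.5. ∎

## 5. Consistency results

**Theorem 5.1.** *Let $\nu$ be an uncountable regular cardinal and let $\lambda=\lambda^{\aleph_0}\ge\nu$. Add $\lambda$ Cohen reals, and then force with the FS iteration of length $\nu$ of one of the posets in the table below. The resulting ccc extension satisfies $\mathfrak c=\lambda$ and the values in the corresponding row.*

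| Poset | $\operatorname{non}=\aleph_1$ and $\operatorname{cov}=\lambda$ | $\operatorname{non}=\operatorname{cov}=\nu$ |
|---|---|---|
| $\mathbb Q^{\log}$ | $\mathsf A,\ \mathcal H$ | $\mathcal U,\ \mathcal U_0,\ \mathcal E$ |
| $\mathbb Q^{\mathrm{har}}$ | $\mathsf A,\ \mathcal H,\ \mathcal U$ | $\mathsf N,\ \mathcal U_0,\ \mathcal E$ |
| $\mathbb D$ | $\mathsf A,\ \mathsf N,\ \mathcal H,\ \mathcal U,\ \mathcal U_0$ | $\mathcal E$ |

*Proof.* Let $V_0$ be the Cohen extension and let $V_\xi$ $(\xi\le\nu)$ be the stages of the iteration. In $V_0$ we have $\operatorname{non}(\mathcal M)=\aleph_1$ and $\operatorname{cov}(\mathcal M)=\mathfrak c=\lambda$. Counting names gives $\mathfrak c=\lambda$ in $V_\nu$.

**The middle column.** Let $\mathcal I$ be $\mathcal H$, $\mathcal U$ or $\mathcal U_0$, according to the row. The iteration captures $\mathcal I$ over $V_0$, by Lemma 4.3, Theorem 4.8 or Lemma 4.4, respectively. So a set of size $\aleph_1$ that is non-meager in $V_0$ does not belong to $\mathcal I$ in $V_\nu$.

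Suppose that fewer than $\lambda$ members of $\mathcal I$ cover $\mathbb T$ in $V_\nu$. By the ccc and capturing, fewer than $\lambda$ meager sets then cover $\mathbb T$ in $V_0$, which is false. Hence $\operatorname{non}(\mathcal I)=\aleph_1$ and $\operatorname{cov}(\mathcal I)=\lambda$.

The other families in the column are contained in $\mathcal I$. They contain all countable sets, since countable sets are pseudo-Dirichlet by Dirichlet's theorem. So they have the same values.

**The last column.** The iteration adds Cohen reals cofinally often, so $\operatorname{non}(\mathcal M)\le\nu\le\operatorname{cov}(\mathcal M)$ in $V_\nu$. As all our families consist of meager sets, it remains to prove $\operatorname{non}\ge\nu$ and $\operatorname{cov}\le\nu$.

In the third row dominating reals are added cofinally often, so $\operatorname{add}(\mathcal M)=\operatorname{cof}(\mathcal M)=\nu$. The values for $\mathcal E$ follow from the equalities $\operatorname{add}(\mathcal E)=\operatorname{add}(\mathcal M)$ and $\operatorname{cof}(\mathcal E)=\operatorname{cof}(\mathcal M)$ of Bartoszyński and Shelah [BS].

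In the first two rows, note that every subset of $\mathbb T$ of size $<\nu$ is contained in some $V_\xi$ with $\xi<\nu$. So it suffices to show that, in $V_\nu$, each set $\mathbb T\cap V_\xi$ belongs to $\mathcal U$ in the first row and to $\mathsf N$ in the second. Write $r=r_\xi$.

*First row.* Let $\langle\delta_k\rangle\in V_0$ be as in Subsection 3.2. A set of finite weight meets all but finitely many $I_j$ in at most $j$ points, because $j+1$ points of $I_j$ have weight $1$. By Lemma 2.5(c), the set $J_j=\{k\in I_j:r(k)>k\}$ has size $\ge4^j$ for all large $j$. By the same lemma, each $x\in\mathbb T\cap V_\xi$ satisfies
$$|\{k\in J_j:\|r(k)x\|>\delta_k\}|\le j$$
for all large $j$. By Lemma 3.3, $\mathbb T\cap V_\xi$ is covered by countably many closed sets of uniqueness, one for each large $j_0$.

*Second row.* Put $\rho_n=\sum\{w_k:k<n,\ r(k)=n\}$. The set $\{k:r(k)\le k\}$ has finite weight and $\sum_kw_k=\infty$, so $\sum_n\rho_n=\infty$. For $x\in\mathbb T\cap V_\xi$, Lemma 2.5(c) with $\delta_k=2^{-k}$ gives
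$$\sum_n\rho_n\|nx\|\le\sum_kw_k\|r(k)x\|<\infty .$$
Thus $\mathbb T\cap V_\xi$ is an N-set. ∎

Theorems A and B follow. Taking $\nu=\lambda>\aleph_1$ in the second row gives the following.

**Corollary 5.2.** *It is consistent that every subset of $\mathbb T$ of size $<\mathfrak c$ is a set of absolute convergence, while some set of size $\aleph_1<\mathfrak c$ cannot be covered by countably many closed sets of uniqueness.*

## 6. Discussion and open questions

The three separations of Theorem A take place in three different models. The proof of Theorem 4.8 relies on the iteration being definable, so it does not directly allow the small non-definable posets that are normally used to force intermediate values.

**Question 6.1.** Is $\operatorname{non}(\mathcal H)<\operatorname{non}(\mathcal U)<\operatorname{non}(\mathcal U_0)<\operatorname{non}(\mathcal E)$ consistent? Can the four covering numbers be pairwise different?

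Theorem B shows that $\operatorname{non}(\mathsf A)$ can be smaller than $\operatorname{non}(\mathsf N)$. We do not know about the opposite inequality. By Theorem C, it would imply $\operatorname{non}(\mathsf{pD})<\operatorname{non}(\mathsf A)$.

**Question 6.2.** Does ZFC prove $\operatorname{non}(\mathsf{pD})=\operatorname{non}(\mathsf A)$? Is every set of size less than the splitting number an N-set?
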